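\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\NN{\mathbf N}\def\ZZ{\mathbf Z}\def\QQ{\mathbf Q}
\def\RR{\mathbf R}\def\CC{\mathbf C}
\def\P{\mathcal P}\def\BB{\mathcal B}\def\QB{\mathcal Q}
\def\p{\mathfrak p}\def\q{\mathfrak q}\def\n{\mathfrak n}\def\PP{\mathfrak P}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\let\epsilon\varepsilon
\let\phi\varphi

\begin{document}

\title[Product and doubling bounds for valuation semigroups]{Product and doubling bounds for semigroups of valuations on local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cutkosky and Teissier bounded by a polynomial the number of values that a valuation of rank $n$ takes on a noetherian local domain $R$ inside certain boxes. We replace their polynomial by the product of the Hilbert functions of the rank one components of the valuation. We then prove a bound which compares two scales: doubling the sides of a large box multiplies the number of values by at most a constant depending only on $\dim R$. This holds, with optimal exponents for larger dilations, for every $R$ and in every rank. In rank one we determine all possible rates of growth. We also show that polynomial growth does not suffice for a semigroup to come from a valuation, which answers a question of Cutkosky, Dalili and Kashcheyeva.
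\end{abstract}

Let $R$ be a noetherian local domain, and let $\nu$ be a valuation of rank $n$ of its fraction field which is nonnegative on $R$. The semigroups $S=\nu(R\setminus\{0\})$ have been classified when $R$ is regular of dimension two (\cite{S}, \cite{FJ}, \cite{CV}). In general $S$ is well ordered and its rank obeys Abhyankar's inequality \cite{ZS}. The problem of finding further constraints was posed in \cite{CT1}.

A first constraint, polynomial growth in rank one, was found by Cutkosky \cite{C1}. Cutkosky and Teissier extended it to all ranks in \cite{CT2}. The centers of the valuations with which $\nu$ is composed determine local domains $A_1,\dots,A_n$ of dimensions $d_1,\dots,d_n$. Let $N(y)$ be the number of elements of $S$ in the pseudo-box with sides $y=(y_1,\dots,y_n)$, and let $L(y)$ be the same count with multiplicities. The main theorem of \cite{CT2} (Theorem 1.7 of the arXiv version) says that
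\begin{equation}\label{CT}
N(y)\le L(y)\le(1+\epsilon)\prod_{i=1}^n\frac{e(A_i)}{d_i!}\,y_i^{d_i}
\qquad\text{for }y_1\gg\dots\gg y_n\gg0 .
\end{equation}

The later improvements known to us concern rank one. Cutkosky, Dalili and Kashcheyeva \cite{CDK} lowered the constant under hypotheses on the residue field. They realized the rates $y\log y$ and $y^\alpha$, $\alpha\in\QQ\cap[1,2]$, in dimension two, and asked whether every subsemigroup of $\RR_+$ of polynomial growth comes from a valuation. Cutkosky \cite[Theorem 7.1]{C2} proved that $N(y)/y^{\dim R}$ converges for zero dimensional rank one valuations dominating an analytically unramified $R$ with algebraically closed residue field.

\medskip\noindent
$\bullet$ \textit{All local rings below are noetherian. No assumption of excellence, on the characteristic or on the residue fields is made about $R$.}
\medskip

In Section 1 we replace the right side of (\ref{CT}) by $(1+\epsilon)\prod H_i(y_i)$, where $H_i$ is the Hilbert function of the rank one valuation induced on $A_i$ (Theorem \ref{product}). This implies (\ref{CT}), can be of smaller order of magnitude, and is an asymptotic equality under a condition on residue fields.

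Our main result is Theorem \ref{main}, proved in Section 3. There is a constant $K$, depending only on $\dim R$, such that for integers $1\le C_1\le\dots\le C_n$,
\begin{equation}\label{intro}
N(C_1y_1,\dots,C_ny_n)\le K\,C_1^{d_1}\cdots C_n^{d_n}\,N(y_1,\dots,y_n)
\qquad\text{for }y_1\gg\dots\gg y_n\gg0,
\end{equation}
and the same is true of $L$. Thus the exponents of (\ref{CT}) control the growth starting from any large box. This excludes semigroups, of rank one and two, which satisfy (\ref{CT}) with room to spare. In particular the question of \cite{CDK} has a negative answer. The main work is in Section 2, where we prove an analogue of Lech's inequality \cite{L} for products of modules, with a constant that depends only on the dimension.

Section 4 shows that these bounds are sharp. In rank one they characterize the possible rates of growth, and every product of such rates occurs in higher rank (Theorem \ref{rates}). Examples show that neither $C_1\le\dots\le C_n$ nor $y_1\gg\dots\gg y_n$ can be dropped, and that in rank two $N$ need not have an asymptotic formula. We do not obtain a classification of the semigroups themselves.

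\section{Product bounds on valuation ideals}

Let $\nu=\nu_1,\dots,\nu_n$ be the valuations with which $\nu$ is composed, $\nu_i$ having rank $n-i+1$, and let $\nu_{n+1}$ be the trivial valuation. Denote by $\Gamma_i$, $k_i$ and $p_i$ the value group of $\nu_i$, its residue field and its center on $R$. Put
$$
S_i=\nu_i(R\setminus\{0\}),\qquad A_i=(R/p_{i+1})_{p_i},\qquad d_i=\dim A_i .
$$
The kernel of $\Gamma_i\to\Gamma_{i+1}$ has rank one. It contains $t_i=\min\nu_i(p_i\setminus\{0\})$ if $d_i>0$. If $d_i=0$, let $t_i$ be any positive element of this kernel. Choose a homomorphism $\pi_i:\Gamma_i\to\RR$ which is increasing on the kernel and has $\pi_i(t_i)=1$.

For $\phi\in S_i$, let $\P_\phi$ and $\P_\phi^+$ be the ideals of $R$ defined by $\nu_i\ge\phi$ and $\nu_i>\phi$. The quotient $\P_\phi/\P^+_\phi$ is a torsion free $R/p_i$-module. Let $r(\phi)\ge1$ be its rank. For $\psi\in S_{i+1}$, let $\tilde\psi$ be the least element of $S_i$ lying over $\psi$.

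\begin{definition}
For $y\in\RR_{>0}^n$, put $\BB_{n+1}(y)=\{0\}$. Let $\BB_i(y)$ be the set of $\phi\in S_i$ whose image $\psi$ in $\Gamma_{i+1}$ lies in $\BB_{i+1}(y)$ and which satisfy $\pi_i(\phi)<\pi_i(\tilde\psi)+y_i$. Put
$$
L_i(y)=\sum_{\phi\in\BB_i(y)}r(\phi),\qquad L=L_1,\qquad N(y)=\#\BB_1(y).
$$
A statement holds \emph{for $y_1\gg\dots\gg y_n\gg0$} if there are functions $\xi_i$ such that it holds whenever $y_i\ge\xi_i(y_{i+1},\dots,y_n)$ for all $i$.
\end{definition}

These are the pseudo-boxes of \cite{CT2}. For a prime $p_0\supseteq p_1$, the sum estimated there is $e((R/p_1)_{p_0})L(y)$, by the associativity formula. The same factor appears on the right side of that estimate, so it is equivalent to (\ref{CT}).

We study one level at a time, in the following setting.

\medskip\noindent
$(*)$ \textit{$(A,m)$ is a local domain of dimension $d$ with fraction field $F$. It lies in a field $E$ with a real valuation $v$, nonnegative on $A$ and positive on $m$. If $d>0$, then $\min v(m)=1$.}
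\medskip

A \emph{lattice} is a nonzero finitely generated $A$-submodule $M$ of $E$. Put
$$
M_{\ge y}=\{x\in M: v(x)\ge y\},\qquad f_M(y)=\ell_A(M/M_{\ge y})<\infty,\qquad H=f_A .
$$
Since $f_M(y)$ is the length of the image of $M$ in $E/E_{\ge y}$, we have
\begin{equation}\label{basic}
f_{M+M'}\le f_M+f_{M'},\qquad f_M(y)\le f_{M'}(y+v(h))\ \text{ if }hM\subseteq M',\ h\in E^\times .
\end{equation}
If $d=0$, then $v$ takes finitely many values on $M$, so $f_M(y)=\rk M$ for large $y$. Let $\hat E$ be the completion of $E$ and $\hat F$ the closure of $F$ in it.

\begin{lemma}\label{complete}
Suppose $d>0$. There are subrings $A_0\subseteq A'\subseteq\hat E$, with $A\subseteq A'$ and $A'$ finite over $A_0$, such that $A_0$ is a complete regular local ring of dimension at most $d$ dominated by $v$, and
$$
f_M(y)=\ell_{A_0}\big(A'M/(A'M)_{\ge y}\big)\quad\text{for every lattice }M .
$$
\end{lemma}

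\begin{proof}
Let $A'$ be the image of the $m$-adic completion of $A$ in $\hat E$. By Cohen's theorem \cite[Theorem 29.4]{Mat}, it is finite over a complete regular local subring $A_0$ with the same residue field. Since $A'=A+m^jA'$ for all $j$, the injection $M/M_{\ge y}\to A'M/(A'M)_{\ge y}$ is onto. The rings $A$, $A'$, $A_0$ have the same residue field, so the lengths agree.
\end{proof}

Let $z$ be an element of the maximal ideal of a local ring, and let $Q=M/J$ be a module of finite length. We call
$$
s_j(Q)=\ell(z^jQ/z^{j+1}Q)=\ell\big(M/((J:z^j)+zM)\big)
$$
the \emph{slices} of $Q$. They are nonincreasing in $j$, they add up to $\ell(Q)$, and they do not increase when $Q$ is replaced by a quotient.

\begin{lemma}\label{rankone}
There is a constant $\rho$ such that $H(Cy)\le\rho\,C^dH(y)$ for all $y>0$ and all integers $C\ge1$. Moreover $H(y+c)/H(y)\to1$ as $y\to\infty$, for every $c\in\RR$.
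\end{lemma}

\begin{proof}
We may assume $d>0$. An ideal $I$ of finite colength in a regular local ring $B$ of dimension $b$ satisfies $\ell(B/I^C)\le C^b\ell(B/I)$. This is a form of Lech's inequality. To see it, slice by a regular parameter $z$. The inclusion $(I:z^j)^C\subseteq I^C:z^{Cj}$ and induction on $b$ give $s_{Cj}(B/I^C)\le C^{b-1}s_j(B/I)$, and we sum over $j$.

Use Lemma \ref{complete}, put $H_0(y)=\ell(A_0/(A_0)_{\ge y})$, and let $\rho$ be the number of generators of the $A_0$-module $A'$. By (\ref{basic}), $H_0\le H\le\rho H_0$. The inequality above, for $I=(A_0)_{\ge y}$, gives $H_0(Cy)\le C^dH_0(y)$. This proves the first assertion.

Choose $x\in m$ of value $1$. As $A_{\ge y}:x=A_{\ge y-1}$, the difference $H(y)-H(y-1)$ equals $\ell(A/(A_{\ge y}+xA))$, which is nondecreasing in $y$. Hence
$$
\lfloor y\rfloor\,(H(y+1)-H(y))\le H(2y)\le2^d\rho H(y),
$$
and the second assertion follows.
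\end{proof}

\begin{lemma}\label{modules}
For a lattice $M$ and $c\in\RR$,
$$
\dim_{\hat F}\hat FM\le\liminf_{y\to\infty}\frac{f_M(y+c)}{H(y)}\le\limsup_{y\to\infty}\frac{f_M(y+c)}{H(y)}\le\rk M .
$$
\end{lemma}

\begin{proof}
We may assume $d>0$. The lattice $M$ lies in a sum of $\rk M$ cyclic lattices, so the upper bound follows from (\ref{basic}) and Lemma \ref{rankone}. Let $e_1,\dots,e_s\in M$ be a basis of $\hat FM$. Norms on a finite dimensional space over a complete field are equivalent, so $v(\sum a_le_l)\le c'+\min v(a_l)$ for some constant $c'$ and all $a_l\in\hat F$. Thus $f_M(y)\ge sH(y-c')$, and Lemma \ref{rankone} applies again.
\end{proof}

Return to $R$ and fix $i$. For $\psi\in S_{i+1}$, the module $M_\psi=(\P_\psi/\P_\psi^+)_{p_i}$ is torsion free of rank $r(\psi)$ over $A_i=M_0$. The graded ring
$$
G=\bigoplus_{\psi\in S_{i+1}}M_\psi
$$
is a domain. Give the nonzero initial form of $x\in R_{p_i}$ the value $\pi_i(\nu_i(x))$, and give any element of $G$ the least value of its homogeneous components. Since $\Gamma_{i+1}$ is ordered, the proof of Gauss's lemma shows that this defines a valuation $v$ on the fraction field $E$ of $G$. We are in the setting $(*)$ with $A=A_i$. The quotients of elements of equal degree form the subfield $k_{i+1}$, on which $v$ is the valuation induced by $\nu_i$. We write
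$$
H_i(y)=\ell\big(A_i/(A_i)_{\ge y}\big).
$$
The successive quotients of the filtration of $M_\psi$ by $v$ are the modules $(\P_\phi/\P_\phi^+)_{p_i}$ with $\phi$ over $\psi$. Therefore
\begin{equation}\label{fibre}
f_{M_\psi}(y)=\sum_{\phi\mapsto\psi,\ \pi_i(\phi)<y}r(\phi).
\end{equation}
In particular the sets $\BB_i(y)$ are finite.

\begin{theorem}\label{product}
For every $\epsilon>0$ we have
$$
N(y)\le L(y)\le(1+\epsilon)\prod_{i=1}^nH_i(y_i)\qquad\text{for }y_1\gg\dots\gg y_n\gg0 .
$$
Suppose that for each $i$ the field $k_{i+1}$ and the completion of the fraction field $F_i$ of $A_i$ are linearly disjoint over $F_i$ in $\hat k_{i+1}$; for instance, suppose $k_{i+1}=F_i$. Then also $L(y)\ge(1-\epsilon)\prod H_i(y_i)$ for $y_1\gg\dots\gg y_n\gg0$.
\end{theorem}

\begin{proof}
By (\ref{fibre}),
$$
L_i(y)=\sum_{\psi\in\BB_{i+1}(y)}f_{M_\psi}(y_i+\pi_i(\tilde\psi)).
$$
The index set is finite and does not depend on $y_i$. Lemma \ref{modules} gives $\limsup L_i(y)/H_i(y_i)\le L_{i+1}(y)$ as $y_i\to\infty$. Dividing $M_\psi$ by one of its nonzero elements moves it into $k_{i+1}$. Under linear disjointness the two bounds of Lemma \ref{modules} are therefore equal, and $L_i(y)/H_i(y_i)$ tends to $L_{i+1}(y)$. Both assertions follow by descending induction from $L_{n+1}=1$.
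\end{proof}

\begin{remark}
For an integer $y$, the ideal $(A_i)_{\ge y}$ contains the $y$-th power of the maximal ideal. So $H_i$ is bounded by the Hilbert--Samuel function of $A_i$, and we recover (\ref{CT}). More precisely, $e(A_i)$ may be replaced in (\ref{CT}) by any number larger than $\limsup d_i!H_i(y)/y^{d_i}$, the volume of $v$ on $A_i$ in the sense of \cite{ELS}.
\end{remark}

\section{A Lech inequality for products of lattices}

Lemmas \ref{rankone} and \ref{modules} bound $f_M(2y)/f_M(y)$ by a constant which grows with the rank of $M$. For (\ref{intro}) we need a bound that does not, and Theorem \ref{transfer} will provide it. The plan is to shrink $M$ until it satisfies Lech's inequality with a good constant. We do this first at the generic point and then at the primes of height $1,2,\dots$ in turn.

Several ideas used here come from elsewhere. Testing stability by colengths, and adjoining a power series variable to do so, is due to Mumford \cite{Mu}. The modification of lattices is in the spirit of Langton \cite{La}, and the choice made at the generic point is that of Petridis \cite{P}. The slices appear in \cite{HMQS}. Chen and Liu \cite{CL} separate thick from thin slices and control the thin ones in a catapower, to prove the asymptotic Lech conjecture for isolated singularities. Lemma \ref{thin} follows the same pattern.

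\begin{definition}
A \emph{product of degree $a$} over a noetherian ring $A$ is a multilinear map $\mu:X\times M^a\to Y$ of finitely generated modules, symmetric in its last $a$ arguments, whose values generate $Y$. For a submodule $J\subseteq M$, let $\mu(J)$ be the submodule generated by $\mu(X,J,\dots,J)$. We call $\mu$ \emph{$\lambda$-stable} if
$$
\ell(Y/\mu(J))\le\lambda\,\ell(M/J)
$$
for all $J$ of finite colength. If $a$ is even, the \emph{half} of $\mu$ is the product $\mu':(X\otimes M^{\otimes a/2})\times M^{a/2}\to Y$ given by the same map.

Fix an integer $D\ge a$. For a local $A$-algebra $B$, let $\sigma(\mu,B)$ be the least $\lambda\in[0,\infty]$ such that the base change $\mu_B$ is $\lambda D^{\dim B}$-stable.
\end{definition}

We have $\mu(J)\subseteq\mu'(J)$ and $\mu(J:z^j)\subseteq\mu(J):z^{aj}$. If an ideal $I$ kills $M/J$, then $I^a$ kills $Y/\mu(J)$. Stability over a local ring is unaffected by completion.

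Recall that a homomorphism is \emph{regular} if it is flat with geometrically regular fibres. We use two theorems about such maps. By Popescu \cite{Po}, a regular homomorphism of noetherian rings is a filtered colimit of smooth ones. By Andr\'e \cite{A}, a flat local homomorphism of local rings with excellent source and geometrically regular closed fibre is regular.

\begin{lemma}\label{basechange}
Let $A\to B$ be a regular local homomorphism of regular local rings, and let $\mu$ be a product of even degree $a\le D$ over $A$. Then $\sigma(\mu',B)\le2\sigma(\mu,A)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a polynomial variable.} Suppose a product $\mu$ over a local ring $(P,m_P)$ is $\lambda$-stable. Let $\n$ be a prime of $P[u]$ over $m_P$, and let $J\subseteq M[u]$ be the preimage of a submodule of finite colength of $M[u]_\n$. Denote by $J_j\subseteq M$ the module of coefficients of $u^j$ in elements of $J$ of degree at most $j$, and define $\mu(J)_j\subseteq Y$ likewise. These sequences are increasing, and $\mu(J)_{aj}\supseteq\mu(J_j)$.

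If $\n$ is maximal, then $\ell_P(M[u]/J)=\sum_j\ell(M/J_j)$, and similarly for $Y$. Lengths over $P$ and over $P[u]_\n$ differ by the degree of the residue extension. So $\mu$ is $a\lambda$-stable over $P[u]_\n$.

If $\n=m_P[u]$, then the length of $(M[u]/J)_\n$ is the eventual value of $\ell(M/J_j)$, and similarly for $Y$. Indeed both numbers measure the linear growth of the filtration by degree. So $\mu$ is $\lambda$-stable over $P[u]_\n$.

In both cases $\sigma(\mu,P[u]_\n)\le\sigma(\mu,P)$.

\emph{Step 2: $B$ is a localization of a smooth $A$-algebra.} By the local structure of smooth and \'etale maps, $B=P[u]_\n/(g)$. Here $P$ is the localization of a polynomial ring over $A$ at a prime over $m_A$, the prime $\n$ lies over $m_P$, and $g\in\n$ is monic with derivative outside $\n$. We have $\dim P=\dim B$. Put $\lambda=\sigma(\mu,A)D^{\dim B}$. By Step 1, $\mu$ is $a\lambda$-stable over $P[u]_\n$. By Hensel's lemma, the completion of this ring is isomorphic to $\hat B[[g]]$ as a $P$-algebra.

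Given $J\subseteq M_{\hat B}$ of finite colength, put $\tilde J=J+gM_{\hat B}[[g]]$. It has the same colength, and
$$
\mu(\tilde J)\subseteq\mu'(J)[[g]]+g^{a/2}Y_{\hat B}[[g]] .
$$
Hence $\frac a2\,\ell(Y_{\hat B}/\mu'(J))\le a\lambda\,\ell(M_{\hat B}/J)$, as required.

\emph{Step 3: the general case.} By Popescu's theorem, $B$ is a filtered colimit, along local maps, of rings $B_\alpha$ as in Step 2. Choose regular parameters $x=(x_1,\dots,x_b)$ of $B$ which include regular parameters of $A$. For large $\alpha$ they lift compatibly to $B_\alpha$. Being independent in $m_B/m_B^2$, they are part of a regular system of parameters of $B_\alpha$. So $xB_\alpha$ is a prime of height $b$ over $m_A$.

Call a $B_\alpha$-module \emph{of type $l$} if it has a filtration with $l$ quotients, all isomorphic to $B_\alpha/xB_\alpha$. Since $x$ is a regular sequence in all these rings, base change to $B_\beta$ or to $B$ preserves such filtrations. Every $B$-module of length $l$ is the base change of a module of type $l$. This follows by induction on $l$, because extensions of $B/xB$ by a module $Q$ are classified by the Koszul cohomology $H^1(x;Q)$, which commutes with filtered colimits.

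Now let $J\subseteq M_B$ have finite colength. Lift its generators to obtain submodules $J_\alpha\subseteq M_{B_\alpha}$. The modules $M_{B_\alpha}/J_\alpha$ and $Y_{B_\alpha}/\mu'(J_\alpha)$ are finitely presented and compatible with base change. For large $\alpha$ they are therefore of types $\ell(M_B/J)$ and $\ell(Y_B/\mu'(J))$. These types are their lengths over the localization of $B_\alpha$ at $xB_\alpha$. That ring has dimension $b$, and Step 2 applies to it.
\end{proof}

We recall the cataproduct construction \cite[Chapter 8]{Sch}. Fix a nonprincipal ultrafilter on $\NN$, to which ``almost all'' refers. The cataproduct of local rings $(B_\alpha,m_\alpha)$ of bounded embedding dimension is the complete noetherian local ring $(B,m)$ such that $B/m^s$ is the ultraproduct of the rings $B_\alpha/m_\alpha^s$ for every $s$. If almost all $B_\alpha$ are regular of dimension $b$, so is $B$, by comparison of Hilbert functions.

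Suppose the $B_\alpha$ are $A$-algebras and $\mu$ is a product over $A$. Submodules $J_\alpha\subseteq M_{B_\alpha}$ have a \emph{limit} $J\subseteq M_B$, whose image modulo $m^s$ is the ultraproduct of their images modulo $m_\alpha^s$. For fixed $s$, all the modules involved have bounded length and boundedly many generators. Hence $\mu(J)$ is the limit of the $\mu(J_\alpha)$, and colengths modulo $m^s$ agree with those for almost all $\alpha$.

\begin{lemma}\label{thin}
Let $\mu$ be a product of degree $a\le D$ over $A$. Let $B$ be the cataproduct of regular local $A$-algebras $B_\alpha$ of dimension $b$, and let $\lambda\ge1$. Assume that $\sigma(\mu,B')\le\lambda$ for every nonmaximal prime $\PP$ of $B$ and every regular local homomorphism $B_\PP\to B'$. Then:
\begin{enumerate}
\item[a)] There is an integer $\delta$ such that, for almost all $\alpha$ and all $J\subseteq M_{B_\alpha}$ of finite colength,
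$$
\ell(Y_{B_\alpha}/\mu(J))\le(2D)^b\lambda\,\ell(M_{B_\alpha}/J)+\delta .
$$
\item[b)] If in addition $\sigma(\mu,B)\le\lambda$, then $\sigma(\mu,B_\alpha)\le2^{b+1}\lambda$ for almost all $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove a) by induction on $b$. If $b=0$, take for $\delta$ the number of generators of $Y$. Suppose $b>0$.

\emph{A generic hyperplane.} Let $t=(t_1,\dots,t_b)$ be indeterminates. Write $B_\alpha(t)$ for the localization of $B_\alpha[t]$ at $m_\alpha[t]$, and let $\tilde B$ be the cataproduct of these rings. The map $B(t)\to\tilde B$ takes regular parameters to regular parameters, so it is flat and its closed fibre is a field. The residue extension is separable. Indeed, in characteristic $p$, a $p$-basis of $B/m$ together with $t$ is a $p$-basis of $(B/m)(t)$, and each finite part of it is $p$-independent in almost all the fields $(B_\alpha/m_\alpha)(t)$. By Andr\'e's theorem, $B(t)\to\tilde B$ is regular.

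Put $z=\sum t_ix_{\alpha,i}$, where the $x_{\alpha,i}$ are regular parameters of $B_\alpha$. The rings $B_\alpha(t)/(z)$ are regular of dimension $b-1$, with cataproduct $\tilde B/(z)$. The map $B(t)/(z)\to\tilde B/(z)$ is regular, and $B\to B[t]/(z)$ is smooth over the complement of $m$. Nonmaximal primes of $\tilde B$ contract to nonmaximal primes of $B$. Thus the hypothesis of the lemma passes to $\tilde B$ and to $\tilde B/(z)$.

Extension to $B_\alpha(t)$ preserves lengths, so we may replace $B_\alpha$ by $B_\alpha(t)$. We drop the subscripts $B_\alpha$ and take slices with respect to $z$. Put $\Lambda=(2D)^{b-1}\lambda$. By induction there is an integer $\delta_1\ge1$ such that, for almost all $\alpha$ and all $J$ of finite colength,
\begin{equation}\label{thick}
s_0(Y/\mu(J))\le\Lambda\,s_0(M/J)+\delta_1 .
\end{equation}

\emph{Thin slices.} We claim that there is an integer $c$ such that, for almost all $\alpha$ and all $J$ of finite colength,
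\begin{equation}\label{claim}
s_0(M/J)<\delta_1\quad\Longrightarrow\quad s_c(Y/\mu(J))\le\Lambda\,s_0(M/J).
\end{equation}
Suppose not. A counterexample for $c$ is also one for all smaller $c$. So for almost all $\alpha$ we can choose a counterexample $J_\alpha$ for $c=c_\alpha$, where $c_\alpha\to\infty$ along the ultrafilter. We may assume that $l=s_0(M/J_\alpha)$ is constant. Put $l'=\lfloor\Lambda l\rfloor+1$.

Let $J$ be the limit of the $J_\alpha$, and put $Q=M_B/J$ and $Z=Y_B/\mu(J)$. Then for every $i$,
$$
\ell(Q/z^iQ)\le il,\qquad\ell(Z/z^iZ)\ge il' .
$$
Indeed, both inequalities hold for almost all $\alpha$, because slices are nonincreasing. The first can be tested modulo all powers of the maximal ideal, and the second modulo its $il'$-th power.

So $\dim Q\le1$, and the support of $Z$ lies in that of $Q$. Let $\PP$ run through the primes of the support of $Q$ with $\dim B/\PP=1$. The associativity formula for the multiplicity with respect to $z$, and the hypothesis for $B_\PP$, give
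$$
l'\le\sum_\PP\ell(Z_\PP)\,\ell(B/(\PP,z))\le D^{b-1}\lambda\sum_\PP\ell(Q_\PP)\,\ell(B/(\PP,z))\le\Lambda l .
$$
This contradiction proves the claim.

\emph{Summation.} Given $J$, put $l_j=s_j(M/J)$ and $n_j=s_j(Y/\mu(J))$. Let $j_0$ be the first index with $l_{j_0}<\delta_1$. Apply (\ref{thick}) and (\ref{claim}) to $J:z^j$, and use $\mu(J:z^j)\subseteq\mu(J):z^{aj}$. We get
$$
n_{aj}\le2\Lambda l_j\ \ (j<j_0),\qquad n_{aj_0}\le(\Lambda+1)\delta_1,\qquad n_{aj+c}\le\Lambda l_j\ \ (j\ge j_0).
$$
Since the $n_j$ are nonincreasing, $\sum n_j\le2a\Lambda\sum l_j+c(\Lambda+1)\delta_1$. This proves a).

For b), the required inequality follows from a) when $\ell(M/J)\ge\delta$. Suppose that for almost all $\alpha$ it fails for some $J_\alpha$ of colength less than $\delta$. Both quotients are then killed by $m_\alpha^{a\delta}$. So the limit of the $J_\alpha$ has the same two colengths, which contradicts $\sigma(\mu,B)\le\lambda$.
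\end{proof}

\begin{lemma}\label{generic}
Let $A$ be a complete regular local ring, and let $\p_\alpha$ be primes of height $b$. Let $B$ be the cataproduct of the rings $A_{\p_\alpha}$, and let $\q\subset A$ be the contraction of its maximal ideal. Then $\q\subseteq\p_\alpha$ for almost all $\alpha$, and $A_\q\to B$ is regular.
\end{lemma}

\begin{proof}
The first assertion holds because $\q$ is finitely generated. Let $F'$ be a finite purely inseparable extension, possibly trivial, of the residue field $\kappa$ of $A_\q$. Choose a finite $A/\q$-subalgebra $A'\subseteq F'$ with fraction field $F'$, generated by elements some $p$-power of which lies in $A/\q$. In characteristic zero take $A'=A/\q$.

By excellence, $A'_h$ is regular for some $h\in A\setminus\q$, and $h\notin\p_\alpha$ for almost all $\alpha$. So almost all the rings $A'_{\p_\alpha}$ are regular local of dimension $b-\hgt\q$. The ideals $\p_\alpha A'_{\p_\alpha}$ have bounded colength. Hence the cataproduct of these rings is
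$$
A'\otimes_AB=F'\otimes_\kappa B/\q B,
$$
which is therefore regular of dimension $b-\hgt\q$. Thus $B/\q B$ is geometrically regular over $\kappa$, and $A_\q\to B$ is flat by the dimension criterion \cite[Theorem 23.1]{Mat}. Andr\'e's theorem concludes the proof.
\end{proof}

For lattices $X$ and $M$, we write $XM^a$ for the lattice generated by the products $xm_1\cdots m_a$.

\begin{proposition}\label{stable}
Let $A$ be a complete regular local ring of dimension $d$ contained in a field $E$, and let $X,M\subset E$ be lattices. Let $D=2^da$ with $a\ge1$ an integer. There are lattices $X'$ and $M'\subseteq M$, with $hX\subseteq X'$ for some $h\in E^\times$, such that
$$
\ell(X'M'^a/X'J^a)\le2^{d(d+5)/2}\,D^d\,\frac{\rk(XM^D)}{\rk M}\,\ell(M'/J)
$$
for every $J\subseteq M'$ of finite colength.
\end{proposition}

\begin{proof}
Put $\lambda_0=\rk(XM^D)/\rk M\ge1$ and $\lambda_b=2^{b+2}\lambda_{b-1}$. For $b=0,\dots,d$ we construct lattices $X_b$ and $M_b\subseteq M$ with the following property. If $a_b=D/2^b$, then the multiplication
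$$
\mu_b:X_b\times M_b\times\dots\times M_b\to X_bM_b^{a_b}
$$
satisfies $\sigma(\mu_b,A_\p)\le\lambda_b$ for all primes $\p$ of height at most $b$. The case $b=d$ is the proposition.

Put $X_0=X$, and choose a lattice $M_0\subseteq M$ which minimizes $\theta=\rk(XM_0^D)/\rk M_0$. Every submodule $J\subseteq M_0$ has $\rk(XJ^D)\ge\theta\rk J$. Subtracting this from the equality for $M_0$ shows that $\mu_0$ is $\theta$-stable over the fraction field of $A$. As $\theta\le\lambda_0$, the case $b=0$ holds.

Suppose $\mu=\mu_{b-1}$ has been constructed. Take any sequence $\p_\alpha$ of primes of height $b$, with $B$ and $\q$ as in Lemma \ref{generic}. By flatness, a nonmaximal prime of $B$ contracts to a prime of $A$ of height less than $b$. Lemmas \ref{generic} and \ref{basechange} then show that the half $\mu'$ satisfies the hypothesis of Lemma \ref{thin} with $\lambda=2\lambda_{b-1}$.

If the $\p_\alpha$ are pairwise distinct, then $\hgt\q<b$, so also $\sigma(\mu',B)\le2\lambda_{b-1}$. By part b) of Lemma \ref{thin}, $\sigma(\mu',A_{\p_\alpha})\le\lambda_b$ for almost all $\alpha$. Consequently the set $\Sigma$ of primes $\p$ of height $b$ with $\sigma(\mu',A_\p)>\lambda_b$ is finite.

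For $\p\in\Sigma$, apply part a) to the constant sequence $\p$. On submodules $J$ of finite colength of $(M_{b-1})_\p$, consider the function
$$
\Phi(J)=\ell\big(\mu'((M_{b-1})_\p)/\mu'(J)\big)-\lambda_bD^b\,\ell\big((M_{b-1})_\p/J\big).
$$
It tends to $-\infty$ with the colength of $J$, and it takes finitely many values in each colength. So it attains its maximum at some $J^\p$. For $J\subseteq J^\p$, the inequality $\Phi(J)\le\Phi(J^\p)$ reads
$$
\ell(\mu'(J^\p)/\mu'(J))\le\lambda_bD^b\,\ell(J^\p/J).
$$
Put
$$
X_b=X_{b-1}M_{b-1}^{a_b},\qquad M_b=M_{b-1}\cap\bigcap_{\p\in\Sigma}J^\p .
$$
The localization of $M_b$ at $\p\in\Sigma$ is $J^\p$. At every other prime of height at most $b$, it agrees with that of $M_{b-1}$, and $\mu_b$ has the same stability as $\mu'$. So $\mu_b$ has the required property. Finally, $X_b$ contains a nonzero multiple of $X_{b-1}$.
\end{proof}

Completion can lower the ranks of lattices. The next lemma shows that it cannot raise their ratio by much. It is a linear version of Ruzsa's covering lemma \cite{R}, proved by the maximal rank argument of Flanders \cite{F}.

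\begin{lemma}\label{cover}
Let $F\subseteq E$ be infinite fields, and let $V,W\subseteq E$ be nonzero finite dimensional $F$-subspaces. Then $W\subseteq h_1V+\dots+h_\tau V$ for some $h_l\in E$, with $\tau\le2\dim(WV)/\dim V$.
\end{lemma}

\begin{proof}
Choose a direct sum $Z=x_1V\oplus\dots\oplus x_sV$, with $x_l\in W\setminus\{0\}$ and $s$ maximal. Then $1\le s\le\dim(WV)/\dim V$. Choose $x\in W$ for which multiplication by $x$, from $V$ to $WV/Z$, has the largest rank. By the maximality of $s$, there is $h\ne0$ in $V$ with $xh\in Z$.

Let $xv_1,\dots,xv_j$ be a basis of the image. Suppose $x'h\notin Z+xV$ for some $x'\in W$. The elements $(x+tx')v_1,\dots,(x+tx')v_j,\,x'h$ are independent modulo $Z$ for $t=0$, hence for some $t\ne0$ in $F$. Since $(x+tx')h\equiv tx'h$ modulo $Z$, multiplication by $x+tx'$ has rank greater than $j$. This is impossible, so $W\subseteq h^{-1}(Z+xV)$.
\end{proof}

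\begin{theorem}\label{transfer}
There is a constant $K(d)$, depending only on $d$, with the following property. In the setting $(*)$, let $X$ and $M$ be lattices, let $C\ge1$ be an integer, and put $D=2^{d+1}C$. Then for all large $y$,
$$
f_X(Cy)\le K(d)\,C^d\,\frac{\rk(XM^{D+1})}{\rk M}\,f_M(y).
$$
\end{theorem}

\begin{proof}
If $d=0$, this follows from $\rk X\le\rk(XM^{D+1})$. Suppose $d>0$, so that $F$ is infinite. By Lemma \ref{cover}, $XM^D$ lies in a sum of $\tau\le2\rk(XM^{D+1})/\rk M$ multiples of $FM$. With the notation of Lemma \ref{complete}, it follows that
$$
\rk_{A_0}(A'XM^D)\le\tau\rk_{A_0}(A'M).
$$
Replace $A,X,M$ by $A_0,A'X,A'M$. This does not change $f_X$ or $f_M$.

Apply Proposition \ref{stable} with $a=D/2^{\dim A_0}\ge2C$, and take $J=M'_{\ge y}$. Its colength is at most $f_M(y)$. The elements of $X'J^a$ have value at least $ay-c$, where $c$ does not depend on $y$. Hence
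$$
f_{X'M'^a}(ay-c)\le2^{d(d+5)/2}D^d\,\tau\,f_M(y).
$$
The lattice $X'M'^a$ contains $h'X$ for a fixed $h'\in\hat E^\times$. By (\ref{basic}), the left side is at least $f_X(ay-c-v(h'))$. For large $y$ this is at least $f_X(Cy)$.
\end{proof}

\section{Doubling bounds on valuation semigroups}

For $C=(C_1,\dots,C_n)$ we write $Cy=(C_1y_1,\dots,C_ny_n)$.

\begin{theorem}\label{main}
There is a constant $K$, depending only on $\dim R$, such that for all integers $1\le C_1\le\dots\le C_n$,
$$
L(Cy)\le K\prod_{i=1}^nC_i^{d_i}\cdot L(y),\qquad N(Cy)\le K\prod_{i=1}^nC_i^{d_i}\cdot N(y)
$$
for $y_1\gg\dots\gg y_n\gg0$. The thresholds may depend on $R$, $\nu$ and $C$.
\end{theorem}

\begin{proof}
We have $\sum d_i\le\dim R$, and $n\le\dim R$ by Abhyankar's inequality. So it suffices to find $K$ in terms of $n$ and the $d_i$. We first work with ordinary boxes. Let $\phi_j$ denote the image of $\phi$ in $\Gamma_j$, and put
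$$
\QB_i(y)=\{\phi\in S_i:\pi_j(\phi_j)<y_j\text{ for }i\le j\le n\},\qquad L_i^\square(y)=\sum_{\phi\in\QB_i(y)}r(\phi).
$$
These sets are finite by (\ref{fibre}). They contain $0$, and $\QB_i(y)+\QB_i(y')\subseteq\QB_i(y+y')$.

We prove by descending induction on $i$ that there is $K_i$ such that, for all integers $1\le C_i\le\dots\le C_n$,
\begin{equation}\label{ind}
L_i^\square(Cy)\le K_i\prod_{j\ge i}C_j^{d_j}\cdot L_i^\square(y)\qquad\text{for }y_i\gg\dots\gg y_n\gg0 .
\end{equation}
For $i=n+1$, both counts are $1$. For the inductive step, consider in the ring $G$ of Section 1 the $A_i$-lattices
$$
U(y)=\bigoplus_{\psi\in\QB_{i+1}(y)}M_\psi .
$$
They depend only on $y_{i+1},\dots,y_n$, and they satisfy
$$
\rk U(y)=L^\square_{i+1}(y),\qquad f_{U(y)}(y_i)=L_i^\square(y),\qquad U(y)U(y')\subseteq U(y+y').
$$
Take $X=U(Cy)$, $M=U(y)$ and $D=2^{d_i+1}C_i$. Since $C_i\le C_j$ for $j>i$, we have $XM^{D+1}\subseteq U(cCy)$ with $c=2^{d_i+1}+2$. By induction, for $y_{i+1}\gg\dots\gg y_n\gg0$,
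$$
\frac{\rk(XM^{D+1})}{\rk M}\le K_{i+1}\prod_{j>i}(cC_j)^{d_j}.
$$
Theorem \ref{transfer} now gives (\ref{ind}) for all large $y_i$.

Next we remove the multiplicities. Choose $\phi^*\in\QB_1(y)$ with $r(\phi^*)$ maximal. The graded ring of $\nu$ on $R$ is a domain, so $r(\phi+\phi^*)\ge r(\phi^*)$ for all $\phi\in S_1$. Therefore
\begin{equation}\label{count}
r(\phi^*)\,\#\QB_1(Cy)\le L_1^\square(2Cy),\qquad L_1^\square(y)\le r(\phi^*)\,\#\QB_1(y).
\end{equation}
Together with (\ref{ind}) for $2C$, this gives $\#\QB_1(Cy)\le K_1\prod(2C_i)^{d_i}\cdot\#\QB_1(y)$.

Finally, suppose $y_i\ge2|\pi_i(\tilde\psi)|$ for every $i$ and every $\psi\in\BB_{i+1}(y)$. This holds for $y_1\gg\dots\gg y_n\gg0$. By descending induction, $\QB_i(y/2)\subseteq\BB_i(y)\subseteq\QB_i(2y)$. Apply this to $y$ and to $Cy$. The theorem then follows from the two inequalities for ordinary boxes, with $y/2$ and $4C$ in place of $y$ and $C$.
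\end{proof}

\begin{remark}\label{uniform}
The proof shows that the theorem also holds for ordinary boxes, with the same $K$ for every choice of the $\pi_i$. In rank one, (\ref{count}) and Lemma \ref{rankone} give $N(Cy)\le\rho\,(2C)^{d_1}N(y)$ for all $y>0$ and all integers $C\ge1$.
\end{remark}

As applications, we give two semigroups which lie far below the bound (\ref{CT}) and yet do not occur in any dimension. The first answers the question in the last section of \cite{CDK}.

\begin{example}
There is a well ordered subsemigroup $T$ of $\QQ_{\ge0}$, with $\#(T\cap[0,y[\,)=O(y\log y)$, which is not the semigroup of a valuation on a local domain.
\end{example}

\begin{proof}
Choose integers $1=c_1<c_2<\cdots$ with $\log c_j\ge j!$ for $j\ge2$. Put
$$
T=\{0\}\cup\bigcup_{j\ge1}\{s\in\tfrac1{j!}\ZZ: s\ge c_j\}.
$$
This is a semigroup. Its counting function satisfies $N(y)\le j!\,y+1$ for $c_j\le y<c_{j+1}$, which gives the stated growth. But $N(c_j)\le(j-1)!\,c_j$ and $N(2c_j)\ge j!\,c_j$. So $N(2y)/N(y)$ is unbounded, contrary to Theorem \ref{main}.
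\end{proof}

The next example shows that in higher rank Theorem \ref{main} says more than its rank one case applied to each fibre.

\begin{example}
There is a well ordered subsemigroup $T$ of $(\ZZ\times\QQ)_{\rm lex}$ which is not the semigroup of a valuation on a local domain, although each fibre of $T\to\ZZ$ over $\NN$ grows at the rate $y\log y$ and $N(y_1,y_2)=O(y_2^2\,y_1\log y_1)$ for $y_1\ge4$, $y_2\ge1$.
\end{example}

\begin{proof}
Put $c_0=0$ and $c_i=2^{2^i}$ for $i\ge1$. For $c_i\le s<c_{i+1}$, put $e(s)=i$. For $j\in\NN$, let $m_j$ be the largest power of $2$ with $2^{m_j}\le j+2$. Let $e_j(s)$ be the least multiple of $m_j$ which is at least $e(s)$. It is nondecreasing in both $j$ and $s$, so
$$
T=\{(j,s)\in\NN\times\QQ_{\ge0}:2^{e_j(s)}s\in\ZZ\}
$$
is a semigroup. Let $N_j(y)$ count its elements $(j,s)$ with $s<y$. Then $N(y_1,y_2)=\sum_{j<y_2}N_j(y_1)$. The growth assertions follow from $2^{e(s)}\le2^{e_j(s)}\le(j+2)2^{e(s)}$ and $\frac12\log_2s<2^{e(s)}\le\log_2s$ for $s\ge4$.

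Fix an integer $y_2$, and let $i$ be any multiple of $m_{y_2}$. For $j<y_2$ we have
$$
N_j(c_{i+1})\le2^ic_{i+1},\qquad N_j(2c_{i+1})\ge2^{i+m_j}c_{i+1}.
$$
Hence $\limsup_{y_1}N(2y_1,2y_2)/N(y_1,y_2)\ge y_2^{-1}\sum_{j<y_2}2^{m_j}$. This is unbounded in $y_2$, contrary to Theorem \ref{main}.
\end{proof}

\section{Extremal and irregular behavior of the counting function}

For positive functions on $[1,\infty[$, we write $f\asymp g$ if $f/g$ and $g/f$ are bounded. Call $f$ \emph{admissible of order $d$} if $f(y)/y$ is nondecreasing and $f(y)/y^d$ is nonincreasing.

\begin{theorem}\label{rates}
a) If $\nu$ has rank one and dominates a local domain of dimension $d$, then $N\asymp f$ for some admissible $f$ of order $d$.

b) Let $f_1,\dots,f_n$ be admissible of orders $d_1,\dots,d_n\ge1$. There is a valuation of rank $n$ dominating a regular local ring of dimension $\sum d_i$ such that $\dim A_i=d_i$, $H_i\asymp f_i$, and
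$$
N(y)=L(y)=\prod_{i=1}^nH_i(y_i)\quad\text{for all }y .
$$
\end{theorem}

Thus the rank one rates of growth in dimension $d$ are exactly the admissible functions of order $d$. Part b) shows that Theorem \ref{product} is attained for every choice of these rates. With $f_i=y^{d_i}$, it shows that no exponent in Theorem \ref{main} can be lowered.

\begin{proof}
a) Let $y\ge1$. The translates of $S\cap[0,y[$ by $j\lceil y\rceil$, for $0\le j<C$, are disjoint subsets of $S\cap[0,2Cy[$. So $N(2Cy)\ge CN(y)$. With Remark \ref{uniform}, we get
$$
\tfrac14\,s\,N(y)\le N(sy)\le K's^dN(y)\qquad\text{for all real }s,y\ge1,
$$
for some $K'$. Hence $f(y)=\sup_{s\ge1}N(s)\min\{y/s,(y/s)^d\}$ is admissible, and $f\asymp N$.

b) Call a basis $(b_\gamma)_{\gamma\in S}$ of a $\CC$-algebra, indexed by an ordered semigroup, \emph{valued} if
$$
b_\gamma b_{\gamma'}\in\CC^\times b_{\gamma+\gamma'}+\sum_{\eta>\gamma+\gamma'}\CC b_\eta .
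$$
The least index occurring in an element then defines a valuation with semigroup $S$. A tensor product of valued bases is valued for the lexicographic order. For such a product of polynomial rings localized at the origin, all the $r(\phi)$ are $1$ and the semigroup is the product of the semigroups. So it suffices to treat $n=1$, by finding a valued basis of a polynomial ring in $d$ variables with $N\asymp f$.

Suppose $f(y)/y$ is bounded, as it is when $d=1$. Embed the polynomial ring in $\CC[[t]]$ by $t$ and $d-1$ further series without constant term, all algebraically independent. The semigroup is $\NN$. Gaussian elimination produces a basis with distinct values, and such a basis is valued.

Otherwise put $h=(f/y)^{1/(d-1)}$, and rescale so that $h(1)=1$. The function $h$ is continuous, nondecreasing and unbounded, and $h(y)/y$ is nonincreasing. Fix a prime $q$. Let $c_l$ be the least solution of $h(y)=q^l$. Then $c_0=1$ and $c_{l}\ge qc_{l-1}$. Put $\beta_0=1$, and choose $\beta_l\in q^{-l}+\ZZ$ with
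$$
0<\beta_l-\max\{c_l,q\beta_{l-1}\}\le1 .
$$
Then $\beta_l-c_l\le1+q(\beta_{l-1}-c_{l-1})$. So $\beta_l-c_l<q^l\le c_l$, and $c_l<\beta_l<2c_l$ for $l\ge1$. If $l(y)$ is the number of $l\ge1$ with $\beta_l<y$, it follows that $q^{l(y)}\asymp h(y)$.

The number $\beta_l$ has denominator exactly $q^l$, and $\beta_{l+1}>q\beta_l$. For such a sequence, the theory of key polynomials (\cite{S}, \cite[Chapter 2]{FJ}) gives a valuation on $\CC[x,u]$ for which $x$ has value $1$, together with polynomials $P_1=u,P_2,\dots$, where $P_l$ is monic of degree $q^{l-1}$ in $u$ and has value $\beta_l$. The monomials $x^a\prod P_l^{a_l}$ with $0\le a_l<q$ form a basis with distinct values, hence a valued basis.

Do this for $d-1$ distinct primes $q_j$, with variables $u_j$ and the same $x$. The monomials $x^a\prod P_{jl}^{a_{jl}}$, with $0\le a_{jl}<q_j$, form a basis of $\CC[x,u_1,\dots,u_{d-1}]$. The numbers $a+\sum a_{jl}\beta_{jl}$ are distinct, because the denominators for different $j$ are coprime. Expanding a product separately in each $\CC[x,u_j]$ shows that this basis is valued. Since $\sum_{1\le l\le l_0}(q-1)\beta_l\le q\beta_{l_0}$, we have
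$$
\frac y2\prod_jq_j^{\,l_j(y/2dq_j)}\le N(y)\le\lceil y\rceil\prod_jq_j^{\,l_j(y)}.
$$
Both sides are $\asymp yh(y)^{d-1}\asymp f(y)$.
\end{proof}

One might hope to complete Theorem \ref{product} to an asymptotic formula in all cases, as \cite{C2} does in rank one. The next example shows that this is impossible. It also shows that the $C_i$ must be ordered in Theorem \ref{main}.

\begin{example}
There is a valuation of rank two dominating a regular local ring of dimension four, with $d_1=d_2=2$ and $H_1(y)\sim y^2/(2\sqrt2)$, such that for every integer $y_2\ge1$,
$$
\liminf_{y_1\to\infty}\frac{N(y_1,y_2)}{H_1(y_1)}=y_2,\qquad
\limsup_{y_1\to\infty}\frac{N(y_1,y_2)}{H_1(y_1)}=\binom{y_2+1}2=H_2(y_2).
$$
Moreover $\limsup_{y_1}N(Cy_1,y_2)/N(y_1,y_2)\ge C^3/6$ for all integers $C\ge1$ and $y_2\ge2C$.
\end{example}

\begin{proof}
Let $k$ be a field. Choose positive integers $a_i,b_i$ such that the $b_i$ and the numbers $\gamma_i=a_i-b_i\sqrt2>0$ are increasing, with $\gamma_i/b_{i-1}\to\infty$ and $b_i/\gamma_i\to\infty$. In the field of Hahn series $k((t^\RR))$, with its valuation $v$, put
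$$
z=t,\qquad w=t^{\sqrt2},\qquad\alpha=\sum_it^{\gamma_i}.
$$
Let $A=k[z,w]_{(z,w)}$ and $M_j=\sum_{l\le j}A\alpha^l$. The function $H=f_A$ counts the numbers $a+b\sqrt2<y$ with $a,b\in\NN$, so $H(y)\sim y^2/(2\sqrt2)$.

Put $\alpha_i=\sum_{h<i}t^{\gamma_h}$, which lies in $w^{-b_{i-1}}A$. Since $v(\alpha^l-\alpha_i^l)\ge\gamma_i$, we have
$$
H(\gamma_i)\le f_{M_j}(\gamma_i)\le H(\gamma_i+jb_{i-1}\sqrt2).
$$
Thus $f_{M_j}(\gamma_i)\sim H(\gamma_i)$ as $i\to\infty$.

The element $\theta_i=w^{b_{i-1}}(\alpha-\alpha_i)$ of $M_1$ has value $a_i-(b_i-b_{i-1})\sqrt2\sim\gamma_i$. Let $i$ be large and $y\le b_i/2$. Those elements $\theta_i^lz^aw^b$ whose value is less than $y$ have distinct values, as one sees from the coefficient of $\sqrt2$. Hence
\begin{equation}\label{lower}
f_{M_j}(y)\ge\sum_{l\le j}H(y-l\,v(\theta_i)).
\end{equation}
At $y=b_i/2$, the right side is asymptotic to $(j+1)H(y)$. By Lemma \ref{modules}, $M_j$ has rank $j+1$, so $\alpha$ is transcendental over $k(z,w)$.

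Let $R$ be $k[z,w,x,x']$ localized at the origin, and let $\nu_2$ be the $(x,x')$-adic valuation. Identify its residue field with $k(z,w,\alpha)$ by $\alpha=x'/x$. Let $\nu$ be the composite of $\nu_2$ with $v$. Its residue field is $k$, so $N=L$, and
$$
N(y_1,y_2)=\sum_{j<y_2}f_{M_j}(y_1).
$$
The sequences $y_1=\gamma_i$ and $y_1=b_i/2$ give the two limits. They are the extreme ones, by Lemma \ref{modules}. Finally, for $j\ge C$, (\ref{lower}) gives
$$
\liminf_i\frac{f_{M_j}(C\gamma_i)}{H(\gamma_i)}\ge\sum_{l<C}(C-l)^2\ge\frac{C^3}3 .
$$
At least half of the indices $j<y_2$ satisfy $j\ge C$, which proves the last assertion.
\end{proof}

\begin{example}
The restriction $y_1\gg y_2$ cannot be removed from Theorem \ref{product} or from Theorem \ref{main}.
\end{example}

\begin{proof}
Let $R$ be $k[z,w,xz,xw]$ localized at the ideal of its four generators. Let $\nu$ be the $x$-adic valuation composed with the $(z,w)$-adic valuation of $k(z,w)$. Then $d_1=2$, $d_2=1$ and $M_j\cong(z,w)^jA_1$. For integers $y_1$ and $y_2$,
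$$
L(y_1,y_2)=\sum_{j<y_2}\sum_{l<y_1}(j+l+1)=\tfrac12y_1y_2(y_1+y_2),
$$
whereas $H_1(y_1)H_2(y_2)=\frac12y_1y_2(y_1+1)$. Fix $y_1$ and let $y_2\to\infty$. The ratio $L/H_1H_2$ is unbounded. Also $L(y_1,Cy_2)/L(y_1,y_2)$ tends to $C^2$, which exceeds $KC^{d_2}$ for large $C$.
\end{proof}

\end{document}
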